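\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\arc}{{\frown}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\scf}{\mathbf{scf}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\nst}{\mathrm{nst}}
\newcommand{\one}{\mathbf{1}}

\title[Antipode formulas by cutting arcs]
{Antipode formulas in the Hopf monoid of supercharacters by cutting arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker-Jarvis, Bergeron and Thiem gave cancellation free formulas for the antipode in the Hopf
monoid of supercharacters of the unitriangular groups. We give short proofs by evaluating the
antipode on one superclass at a time. Their formula for the superclass characteristic functions
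omits some terms, as an example on six points shows. We prove the complete formula, in which each
coefficient is $0$ or $\pm1$ and is read off from two greedy tilings. The same method gives their
formulas for power sums and for a one-arc supercharacter, and their free primitive generators.
\end{abstract}

\maketitle

\section{Introduction}

The superclass functions of the finite unitriangular groups, in the sense of Diaconis--Isaacs
\cite{DI}, form a Hopf algebra under inflation and restriction. Over the field with two elements
it is the Hopf algebra $\Pi$ of symmetric functions in noncommuting variables \cite{A+}. Aguiar,
Bergeron and Thiem \cite{ABT} lifted this construction to a Hopf monoid $\scf(U)$. With the coarser
superclasses of \cite{BT}, which we use here, one obtains $\Pi$ over every finite field.

The main result of Baker-Jarvis, Bergeron and Thiem \cite{BBT} is a cancellation free description
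of the antipode of $\scf(U)$ on the superclass characteristic functions $\kappa$ (their
Theorem~5.1) and on the power sums $P$ (their Corollaries~4.7 and~4.8). They also treat the
supercharacter of a single longest arc (their Theorem~6.8). Each basis has its own argument. For
$\kappa$ they introduce a partial order on set partitions, compute its M\"obius function, and
verify the antipode axiom with a sign reversing involution. For the $q$-analogue of $P$ they first
compute the coproduct, using an inversion formula from \cite{BT}. For the supercharacter they prove
an identity on ribbon tableaux by induction.

The closest later work is that of Benedetti and Bergeron \cite{BB}. By an analysis of set
compositions followed by sign reversing involutions, they show that the antipode of
$\mathbf L\times\mathbf H$ has coefficients $0,\pm1$ whenever the Hopf monoid $\mathbf H$ is
linearized. This covers the ordinary power sums. The $\kappa$-basis is not linearized, but it leads
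to a signed sum of the same kind. Signed sums over systems of intervals with values $0,\pm1$ go back
at least to Greene \cite{Gr}.

We regard the antipode of a superclass function as a function and compute its values. Takeuchi's
formula then becomes a signed sum over the ways of cutting an arc diagram (Lemma~\ref{lem:cut}). For
$P$ this sum is evaluated by the binomial theorem. For $\kappa$ it is an entry of the inverse of a
$0$--$1$ matrix, and a one-line identity inverts the matrix. For the supercharacter it is a product
of $2\times2$ matrices in which every other factor has rank one. We need no auxiliary poset, no
involution, and no result of \cite{BBT} or \cite{BB}.

One of the original statements has to be changed: \emph{Theorem~5.1 of \cite{BBT} is false as
printed}. All the terms it lists occur, with the signs it gives, but there are others
(Example~\ref{ex:counter}). Theorem~\ref{thm:kappa} below is the complete formula. It has the same
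generality and the same shape, and is still free of cancellations and multiplicities. Two signs also
need adjusting (Remarks~\ref{rem:P} and~\ref{rem:chi}). These comments, and all statement numbers,
refer to the arXiv version of \cite{BBT}; we have not compared it with the journal version.

Sections~\ref{sec:prelim} and~\ref{sec:monoid} fix notation and prove Lemma~\ref{lem:cut}.
Sections~\ref{sec:P}, \ref{sec:kappa} and~\ref{sec:chi} treat the three bases and are independent of
one another. Section~\ref{sec:prim} deduces the description of the primitives.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{AM} for Hopf monoids and keep most of the notation of \cite{BBT}. Throughout, $K$
is a nonempty finite set, $q$ is a prime power and $t=q-1$. The symbol $\one(\cdot)$ is $1$ if the
enclosed statement holds and $0$ otherwise.

\subsection{Set partitions, gaps and cuts}

Let $L[K]$ be the set of linear orders on $K$, written as words. A \emph{segment} of a word consists
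of consecutive letters. For $\phi\in L[K]$, an \emph{arc} is a pair $i\arc j$ with $i\prec_\phi j$.
A \emph{set partition} is a set of arcs with distinct left ends and distinct right ends, and
$\cS^\phi$ is the set of all of them. For $J\subseteq K$, let $\lambda_J$ consist of the arcs of
$\lambda$ with both ends in $J$. Put
\[
\nst_\phi(\lambda,j\arc k)=\#\{i\arc l\in\lambda\mid i\prec_\phi j\prec_\phi k\prec_\phi l\}.
\]

The \emph{gaps} of $\phi$ are the $|K|-1$ spaces between consecutive letters. An arc \emph{covers}
the gaps between its ends. Cutting $\phi$ at a set $C$ of gaps produces $|C|+1$ segments, the
\emph{pieces} of $C$. For $\mu,\nu\in\cS^\phi$, define
\begin{align*}
F_\phi(\mu)&=\{\text{gaps covered by no arc of }\mu\},\\
\nu^C&=\{\text{arcs of $\nu$ covering no gap of }C\}.
\end{align*}
Thus
\begin{equation}\label{eq:adj}
\mu\subseteq\nu^C\quad\Longleftrightarrow\quad \mu\subseteq\nu\ \text{ and }\ C\subseteq F_\phi(\mu).
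\end{equation}
The pieces of $F_\phi(\mu)$ are the \emph{atoms} of $(\phi,\mu)$, and $(\phi,\mu)$ is \emph{atomic}
if it has just one.

Now fix a reference order $\tau\in L[K]$. A gap of $\phi$ is a \emph{descent} if the letter on its
left is larger, in $\tau$, than the letter on its right. We always write $D$ for the set of descents
of $\phi$ and $k=|D|+1$; both depend on $\phi$. The pieces $\phi_1,\dots,\phi_k$ of $D$ are the
\emph{runs} of $\phi$. A segment is \emph{increasing} if no gap inside it is a descent. If
$C\supseteq D$, then all pieces of $C$ are increasing, so $\nu^C\in\cS^\tau$. Finally, $(\phi,\mu)$
is \emph{$\tau$-atomic} if $\mu\in\cS^\phi$ and $F_\phi(\mu)=D$, that is, if its atoms are the runs.

\subsection{Superclass functions on $U^\phi$}

Let $U^\phi$ be the group of $K\times K$ matrices over $\mathbb F_q$ that are upper unitriangular
for the order $\phi$. Its superclasses are the orbits obtained by multiplying $u-\Id$ on either side
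by elements of $U^\phi$ and conjugating it by invertible diagonal matrices. Each contains exactly
one of the matrices
\[
u_\nu=\Id+\sum_{i\arc j\in\nu}e_{ij},\qquad \nu\in\cS^\phi,
\]
where the $e_{ij}$ are matrix units \cite{BT}. We write $f(\nu)$ for $f(u_\nu)$. In this way the
space $\scf(U^\phi)$ of superclass functions becomes the space of all complex functions on
$\cS^\phi$.

The superclass characteristic functions are $\kappa_{(\phi,\lambda)}(\nu)=\one(\nu=\lambda)$. The
supercharacters form a second basis, given by
$\chi^{(\phi,\lambda)}(\nu)=\prod_{a\in\lambda}\chi^{(\phi,a)}(\nu)$. Here, if $B$ is the set of
letters strictly between $i$ and $j$ in $\phi$,
\begin{equation}\label{eq:char}
\chi^{(\phi,i\arc j)}(\nu)=q^{|B|-|\nu_B|}\cdot
\begin{cases}
0&\text{if $i\arc b\in\nu$ or $b\arc j\in\nu$ for some $b\in B$,}\\
-1&\text{if $i\arc j\in\nu$,}\\
t&\text{otherwise.}
\end{cases}
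\end{equation}

\section{The Hopf monoid and the values of its antipode}\label{sec:monoid}

Let $\scf(U)[K]=\bigoplus_{\phi\in L[K]}\scf(U^\phi)$. For $K=I\sqcup J$, the product $m_{I,J}$
concatenates the orders and inflates along the projection onto the two diagonal blocks. The
coproduct $\Delta_{I,J}$ restricts from $U^\phi$ to $U^{\phi|_I}\times U^{\phi|_J}$. The projection
sends $u_\nu$ to $(u_{\nu_I},u_{\nu_J})$, and the inclusion sends $(u_\alpha,u_\beta)$ to
$u_{\alpha\cup\beta}$. So these definitions read
\begin{equation}\label{eq:ops}
(f\cdot g)(\nu)=f(\nu_I)\,g(\nu_J),\qquad (\Delta_{I,J}h)(\alpha,\beta)=h(\alpha\cup\beta).
\end{equation}
This is a connected cocommutative Hopf monoid. Its antipode is given by Takeuchi's formula \cite{AM}
\begin{equation}\label{eq:tak}
S=\sum_{J=(J_1,\dots,J_\ell)\models K}(-1)^\ell\, m_J\circ\Delta_J,
\end{equation}
where $J$ runs over the ordered partitions of $K$ into nonempty blocks, and $m_J$ and $\Delta_J$ are
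the iterated product and coproduct. Write $S_\phi f$ for the component of $S(f)$ in $\scf(U^\phi)$.

\begin{lemma}\label{lem:cut}
For $f\in\scf(U^\tau)$, $\phi\in L[K]$ and $\nu\in\cS^\phi$,
\[
(S_\phi f)(\nu)=\sum_{C\supseteq D}(-1)^{|C|+1}f(\nu^C),
\]
where $C$ runs over sets of gaps of $\phi$.
\end{lemma}

\begin{proof}
By \eqref{eq:ops}, the function $m_J\Delta_Jf$ belongs to the order
$\tau|_{J_1}\cdots\tau|_{J_\ell}$, and its value at $\nu$ is
$f(\nu_{J_1}\cup\dots\cup\nu_{J_\ell})$. That order is $\phi$ exactly when $J$ cuts $\phi$ into
increasing segments, that is, when $J$ lists the pieces of some $C\supseteq D$. Then $\ell=|C|+1$
and the value is $f(\nu^C)$.
\end{proof}

We will combine this with the binomial theorem, in the form used for power sums in \cite{BBT}: for
$\mu\in\cS^\phi$,
\begin{equation}\label{eq:binom}
\sum_{D\subseteq C\subseteq F_\phi(\mu)}(-1)^{|C|+1}
=(-1)^k\,\one\big((\phi,\mu)\text{ is $\tau$-atomic}\big).
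\end{equation}

\section{Antipode on the power sums}\label{sec:P}

A formula for the antipode of the power sums of $\Pi$, with some cancellation remaining, is due to
Lauve and Mastnak \cite{LM}. The two theorems of this section are Corollaries~4.8 and~4.7 of
\cite{BBT}.

\subsection{Power sums attached to an order}

A family of partial orders $\ge_\phi$ on the sets $\cS^\phi$ is \emph{power-sum friendly} if it has
the following two properties.
\begin{enumerate}
\item[(F1)] For $\rho\in L[I\sqcup J]$, $\nu\in\cS^\rho$, $\alpha\in\cS^{\rho|_I}$ and
$\beta\in\cS^{\rho|_J}$, we have $\nu\ge\alpha\cup\beta$ if and only if $\nu_I\ge\alpha$ and
$\nu_J\ge\beta$.
\item[(F2)] For $\phi,\rho\in L[K]$, if $\nu\ge_\phi\lambda$ and $\nu\in\cS^\rho$, then
$\lambda\in\cS^\rho$.
\end{enumerate}
We need (F1) only when $\rho=\rho|_I\rho|_J$ or $\nu=\nu_I\cup\nu_J$. In this form the conditions
hold both for inclusion of arc sets and for refinement of set partitions. Define
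$P^\ge_{(\phi,\lambda)}(\nu)=\one(\nu\ge_\phi\lambda)$.

\begin{theorem}\label{thm:P}
For a power-sum friendly order and $\lambda\in\cS^\tau$,
\[
S(P^\ge_{(\tau,\lambda)})
=\sum_{\phi:\ (\phi,\lambda)\ \tau\text{-atomic}}(-1)^kP^\ge_{(\phi,\lambda)}.
\]
\end{theorem}

\begin{proof}
Let $\nu\in\cS^\phi$, and let $C\supseteq D$ have pieces $J_1,\dots,J_\ell$. By Lemma~\ref{lem:cut}
and \eqref{eq:binom}, it suffices to show that
\[
\nu^C\ge_\tau\lambda\quad\Longleftrightarrow\quad
\lambda\in\cS^\phi,\ \ C\subseteq F_\phi(\lambda)\ \text{ and }\ \nu\ge_\phi\lambda .
\]
Now $\nu^C$ is a set partition both for $\phi$ and for $\phi|_{J_\ell}\cdots\phi|_{J_1}$. If
$\nu^C\ge_\tau\lambda$, then by (F2) so is $\lambda$, and hence no arc of $\lambda$ joins two
pieces. Thus each side forces $\lambda=\lambda_{J_1}\cup\dots\cup\lambda_{J_\ell}$. For such
$\lambda$, repeated use of (F1) shows that each side says $\nu_{J_i}\ge\lambda_{J_i}$ for all $i$.
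\end{proof}

\subsection{The $q$-analogues}

Following \cite{BT}, define
\[
P^{(q)}_{(\phi,\lambda)}(\nu)=\one(\nu\supseteq\lambda)\prod_{a\in\nu-\lambda}q^{-\nst_\phi(\lambda,a)}.
\]

\begin{theorem}\label{thm:Pq}
For $\lambda\in\cS^\tau$,
\[
S(P^{(q)}_{(\tau,\lambda)})=\sum_{\substack{(\phi,\mu)\ \tau\text{-atomic}\\ \mu\supseteq\lambda}}
(-1)^k\prod_{a\in\mu-\lambda}\big(q^{-\nst_\tau(\lambda,a)}-q^{-\nst_\phi(\mu,a)}\big)\,
P^{(q)}_{(\phi,\mu)}.
\]
\end{theorem}

\begin{proof}
Fix $\phi$, and put $x_a=q^{-\nst_\tau(\lambda,a)}$ and $y_a(\mu)=q^{-\nst_\phi(\mu,a)}$. For
$\nu\in\cS^\phi$ and $C\supseteq D$ we claim that
\begin{equation}\label{eq:expand}
P^{(q)}_{(\tau,\lambda)}(\nu^C)=\sum_{\lambda\subseteq\mu\subseteq\nu^C}\
\prod_{a\in\mu-\lambda}\big(x_a-y_a(\mu)\big)\prod_{a\in\nu^C-\mu}y_a(\mu).
\end{equation}
Both sides vanish unless $\lambda\subseteq\nu^C$, and then the left side is
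$\prod_{a\in\nu^C-\lambda}x_a$. Expand this product one arc at a time, from longest to shortest in
$\phi$, starting with $\mu=\lambda$. At the arc $a$, write $x_a=(x_a-y_a(\mu))+y_a(\mu)$, and add
$a$ to $\mu$ in the first summand. Since $y_a(\mu)$ depends only on the arcs of $\mu$ longer than
$a$, neither this step nor a later one changes it. This proves \eqref{eq:expand}.

An arc $a\in\nu-\nu^C$ covers a gap of $C$, so it is nested under no arc of $\mu\subseteq\nu^C$, and
$y_a(\mu)=1$. The last product in \eqref{eq:expand} is therefore $P^{(q)}_{(\phi,\mu)}(\nu)$, which
does not depend on $C$. Insert \eqref{eq:expand} in Lemma~\ref{lem:cut} and sum over $C$ first,
using \eqref{eq:adj} and \eqref{eq:binom}.
\end{proof}

\begin{remark}\label{rem:P}
The exponent of $-1$ is called the number of descents in \cite{BBT}. It must be read as the number
of runs, as the case $|K|=1$ shows. In Theorem~\ref{thm:P} it is also the number of atoms of
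$(\phi,\lambda)$, which is unchanged by relabeling. Hence the image of that formula in $\Pi$ is still
cancellation free, which is \cite[Corollary~4.9]{BBT}.
\end{remark}

\section{Antipode on the characteristic functions of superclasses}\label{sec:kappa}

Fix $\lambda\in\cS^\tau$. Call $(\phi,\mu)$ an \emph{extension} of $\lambda$ if
$\lambda\subseteq\mu\in\cS^\phi$ and no arc of $\mu$ covers a descent. We then write $\mu^{(i)}$ for
the part of $\mu$ in the run $\phi_i$. As in \cite{BBT}, let $A_\tau(\phi,\lambda)$ be the set of
inclusion-minimal $\mu\supseteq\lambda$ for which $(\phi,\mu)$ is $\tau$-atomic.

Given an extension $(\phi,\mu)$, let $\alpha_1,\dots,\alpha_r$ be the atoms of $(\phi,\lambda)$. For
$0\le i\le j\le r$, write $(i,j]$ for the segment $\alpha_{i+1}\cdots\alpha_j$.
\begin{itemize}
\item The segment $(i,j]$ is \emph{clean} if it is increasing and no arc of $\mu-\lambda$ has both
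ends in it. Empty segments are clean.
\item For $i<j$, it is a \emph{tile} if it is not clean but $(i,j-1]$ is clean.
\end{itemize}
Shortening a clean segment leaves it clean, so at most one tile starts at each $i$. Let $T_i=1$ if
$(i,r]$ is a concatenation of zero or more tiles, and $T_i=0$ otherwise. To find $T_i$, read atoms
from position $i$ on, cut as soon as the current segment stops being clean, and see whether anything
is left over at the end. Define
\[
e(\phi,\mu)=T_0-T_1\in\{-1,0,1\}.
\]

For example, take $\phi=\tau=1234$, $\lambda=\emptyset$ and $\mu=\{1\arc3,2\arc4\}$. The tile $123$
leaves $4$ over, while $234$ is a tile. So $e(\phi,\mu)=0-1=-1$.

\begin{theorem}\label{thm:kappa}
For $\tau\in L[K]$ and $\lambda\in\cS^\tau$,
\begin{equation}\label{eq:kappa}
S(\kappa_{(\tau,\lambda)})=\sum_{(\phi,\mu)}e(\phi,\mu)\,
\kappa_{(\phi_1,\mu^{(1)})}\cdots\kappa_{(\phi_k,\mu^{(k)})},
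\end{equation}
where the sum is over the extensions of $\lambda$. Moreover, $e(\phi,\mu)=0$ unless $(\phi,\mu)$ is
$\tau$-atomic, and
\[
e(\phi,\mu)=(-1)^{|\mu|-|\lambda|+k}\qquad\text{for }\mu\in A_\tau(\phi,\lambda).
\]
\end{theorem}

By \eqref{eq:ops}, the product in \eqref{eq:kappa} is the characteristic function of
$\{\nu\in\cS^\phi\mid\nu^D=\mu\}$. These sets are disjoint for distinct $\mu$. So \eqref{eq:kappa}
has no cancellations and no multiplicities, even after the products are expanded in the
$\kappa$-basis.

\begin{proof}
Fix $\phi$ and $\nu\in\cS^\phi$, and put $\mu=\nu^D$. By Lemma~\ref{lem:cut},
\begin{equation}\label{eq:sum}
(S_\phi\kappa_{(\tau,\lambda)})(\nu)=\sum_{C\supseteq D}(-1)^{|C|+1}\,\one(\mu^C=\lambda).
\end{equation}
This vanishes unless $\mu\supseteq\lambda$, so assume that $(\phi,\mu)$ is an extension. We must show
that \eqref{eq:sum} equals $T_0-T_1$.

Let $N$, $W$ and $X$ be the upper triangular $0$--$1$ matrices, indexed by $0,\dots,r$, whose $(i,j)$
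entries record whether $(i,j]$ is clean, is a tile, and is a single atom, respectively. The
conditions $C\supseteq D$ and $\mu^C=\lambda$ say that $C$ cuts only between atoms and that all its
pieces are clean. Hence \eqref{eq:sum} is the $(0,r)$ entry of
\[
\sum_{\ell\ge0}(-1)^\ell(N-\Id)^\ell=N^{-1}.
\]
For $i<j$, the segment $(i,j-1]$ is clean exactly when $(i,j]$ is either clean or a tile. That is,
$NX=(N-\Id)+W$, or
\begin{equation}\label{eq:code}
N(\Id-X)=\Id-W.
\end{equation}
Therefore $N^{-1}=(\Id-X)(\Id+W+W^2+\cdots)$. The $(i,r)$ entry of the second factor counts the
tilings of $(i,r]$, so it is $T_i$. This gives $(N^{-1})_{0r}=T_0-T_1$ and proves \eqref{eq:kappa}.

For the remaining assertions, substitute
$\one(\mu^C=\lambda)=\sum_{\lambda\subseteq\gamma\subseteq\mu^C}(-1)^{|\gamma|-|\lambda|}$ in
\eqref{eq:sum}. By \eqref{eq:adj} and \eqref{eq:binom},
\[
e(\phi,\mu)=\sum_{\substack{\lambda\subseteq\gamma\subseteq\mu\\ (\phi,\gamma)\ \tau\text{-atomic}}}
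(-1)^{|\gamma|-|\lambda|+k}.
\]
If this sum has a term $\gamma$, then $D\subseteq F_\phi(\mu)\subseteq F_\phi(\gamma)=D$, so
$(\phi,\mu)$ is $\tau$-atomic. If $\mu\in A_\tau(\phi,\lambda)$, its only term is $\gamma=\mu$.
\end{proof}

Theorem~5.1 of \cite{BBT} is \eqref{eq:kappa} with the sum restricted to
$\mu\in A_\tau(\phi,\lambda)$. The next example shows that the other terms cannot be dropped.

\begin{example}\label{ex:counter}
Let $\phi=\tau=123456$, $\lambda=\emptyset$ and
\[
\mu=\{1\arc3,\ 2\arc4,\ 3\arc5,\ 4\arc6\}.
\]
Removing $2\arc4$ leaves an atomic set partition, so $\mu\notin A_\tau(\tau,\emptyset)$. The
restricted sum therefore gives $\kappa_{(\tau,\mu)}$ the coefficient $0$ in
$S(\kappa_{(\tau,\emptyset)})$. But the tiles are the segments of length three, so $T_0=1$, $T_1=0$,
and the coefficient is $1$.

This can be checked directly in \eqref{eq:tak}. The terms containing $\kappa_{(\tau,\mu)}$ come from
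cutting $123456$ into segments of length one or two. There are $1,6,5,1$ ways to do so with $3,4,5,6$
segments, and $-1+6-5+1=1$.

The step that fails in \cite{BBT} is the expansion of products preceding equation (5.1) there. The
product $\kappa_{(123,\{1\arc3\})}\kappa_{(456,\{4\arc6\})}$ contains $\kappa_{(\tau,\mu)}$, although
$\mu$ cannot be reached from $\{1\arc3,4\arc6\}$ by adding arcs one at a time so that each joins two
atoms of the current set partition.
\end{example}

\begin{remark}
Equation \eqref{eq:code} is a matrix form of the classical identity relating a maximal prefix code to
the set of proper prefixes of its words; see \cite[Chapter~3]{BPR}. Here the tiles play the part of
the code.
\end{remark}

\section{Antipode on a supercharacter with one arc}\label{sec:chi}

In this section $K=\{1,\dots,n\}$ with $n\ge2$, the order $\tau$ is the usual one, and
$\chi=\chi^{(\tau,1\arc n)}$.

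\subsection{Restriction}

For nonempty $J\subseteq K$, define $R_J\in\scf(U^{\tau|_J})$ as follows. If $1,n\in J$, let
$R_J=t^{-1}\chi^{(\tau|_J,1\arc n)}$. Otherwise let
\[
R_J(\nu)=q^{|J-\{1,n\}|-|\nu|}\,\one(\text{no arc of $\nu$ has $1$ or $n$ as an end}).
\]
For $J=(J_1,\dots,J_\ell)\models K$, equations \eqref{eq:char} and \eqref{eq:ops} give
\begin{equation}\label{eq:R}
m_J\Delta_J\chi=t\,R_{J_1}\cdots R_{J_\ell}.
\end{equation}
The next lemma is a form of Thiem's branching rule \cite{Th}. We include a proof by telescoping. All
supercharacters in it belong to the order $\tau|_J$.

\begin{lemma}\label{lem:R}
With all indices running over $J$,
\[
R_J=\begin{cases}
\chi^\emptyset+\sum_{j>1}\chi^{1\arc j}&\text{if $1\in J$, $n\notin J$,}\\
\chi^\emptyset+\sum_{i<n}\chi^{i\arc n}&\text{if $1\notin J$, $n\in J$,}\\
(1+|J|t)\chi^\emptyset+t\sum_{i<j}\chi^{i\arc j}&\text{if $1,n\notin J$.}
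\end{cases}
\]
\end{lemma}

\begin{proof}
Fix $\nu$. For a segment $I$ of $\tau|_J$ put $h(I)=q^{|I|-|\nu_I|}$. If $i$ is the letter just
before $I$, put $g(iI)=h(I)\,\one(\text{no arc of $\nu$ goes from $i$ into $I$})$. For segments $iBj$
and $iI$, with $B$ and $I$ possibly empty, we have
\[
g(iBj)-g(iB)=\chi^{i\arc j}(\nu),\qquad h(iI)-h(I)=t\,g(iI).
\]
The second identity is immediate. In the first, all terms vanish if an arc goes from $i$ into $B$. If
not, then $g(iB)=h(B)$, and $g(iBj)$ is $0$, $h(B)$ or $qh(B)$ according as $j$ receives an arc from
$i$, from $B$, or from neither. This agrees with \eqref{eq:char}.

Summing the first identity over $j$ gives $g(iI)=1+\sum_{j>i}\chi^{i\arc j}(\nu)$ for each final
segment $iI$. With $i=1$ this is the first case, and the second case is its mirror image. Summing the
second identity over the final segments then gives the third case.
\end{proof}

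\subsection{The antipode}

The \emph{span} of an arc is the segment from its left end to its right end, inclusive. For
$\mu\in\cS^\phi$, call $(\phi,\mu)$ \emph{admissible} if the spans of the arcs of $\mu$ are increasing
and pairwise disjoint. Its \emph{marked segments} are these spans, together with each of the letters
$1$ and $n$ that lies in no span. Let $s$ be their number. The letters outside them are \emph{loose}.
Let $\mathrm{mt}$ count the loose letters in the interior of a run of $\phi$, let $\mathrm{io}$ count
those that form a run by themselves, and let $\mathrm{rst}$ count the rest.

\begin{theorem}\label{thm:chi}
We have
\[
S(\chi^{(\tau,1\arc n)})=\sum_{(\phi,\mu)\ \mathrm{admissible}}
(-1)^st^{s-1}(1-t)^{\mathrm{mt}}(-t)^{\mathrm{rst}}(-1-t)^{\mathrm{io}}\,\chi^{(\phi,\mu)}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:char} and \eqref{eq:ops}, a product of supercharacters in the Hopf monoid is the
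supercharacter of the union of their arcs. Let $C\supseteq D$, and expand \eqref{eq:R} for the pieces
of $C$ by Lemma~\ref{lem:R}. Then $\chi^{(\phi,\mu)}$ occurs exactly when $(\phi,\mu)$ is admissible,
$C$ cuts no marked segment, and no piece contains two marked segments. In that case, a piece whose
marked segment contains $c$ of the letters $1,n$ contributes $t^{1-c}$. With the factor $t$ in
\eqref{eq:R}, these pieces give $t^{s-1}$. A piece $J$ without a marked segment contributes $1+|J|t$.

Fix an admissible pair, and read $\phi$ as a sequence of $p$ \emph{items}, namely its marked segments
and loose letters. Attach to the $i$th item the matrix
\[
M_i=\begin{pmatrix}0&1\\0&0\end{pmatrix}\ \text{ if it is marked},\qquad
M_i=\begin{pmatrix}1&t\\0&1\end{pmatrix}\ \text{ if it is loose},
\]
and put
\[
d=(-1,0),\qquad d'=\binom11,\qquad v=(-1,1),\qquad v'=\binom01 .
\]
If a piece $J$ consists of items $i,\dots,j$, then $dM_i\cdots M_jd'$ is $-(1+|J|t)$, $-1$ or $0$
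according as $J$ has no, one, or several marked segments. Summing over $C\supseteq D$, we find that
the coefficient of $\chi^{(\phi,\mu)}$ in $S(\chi)$ is
\[
t^{s-1}\,d\,M_1Z_1M_2\cdots Z_{p-1}M_p\,d'.
\]
Here $Z_i=d'd$ if the gap after item $i$ is a descent, where a cut is forced, and
$Z_i=\Id+d'd=v'v$ otherwise, where a cut is optional.

Each $Z_i$ is a column times a row, so the product splits into one scalar for each item. That scalar
has $d$ on the left if the item begins a run, and $v$ if not. It has $d'$ on the right if the item
ends a run, and $v'$ if not. For a marked segment it is $-1$ in all four cases. For a loose letter it
is one of
\[
vM_iv'=1-t,\qquad dM_iv'=vM_id'=-t,\qquad dM_id'=-1-t.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:chi}
This is \cite[Theorem~6.8]{BBT}, except that the sign
$(-1)^{\mathrm{mt}+\mathrm{rst}+\mathrm{io}}$ is missing from the display there. (For
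$\mu=\emptyset$ it appears in the remark preceding that theorem.) The sign is needed: when $n=3$, the
cuts $1|23$, $12|3$ and $1|2|3$ give $\chi^{(\tau,\emptyset)}$ the coefficient
$t+t-t(1+t)=t(1-t)$. For $\mu=\emptyset$, the matrix computation also proves the ribbon identity
\cite[Theorem~6.4]{BBT}, the rows of a ribbon being the pieces of $C$.
\end{remark}

\section{Primitive elements}\label{sec:prim}

Fix a power-sum friendly order and write $P$ for $P^\ge$. Let $x$ be the first letter of $\tau$. The
generators of \cite{BBT}, which lift those of \cite{LM}, are
\[
Q_{(\tau,\lambda)}=\Psi_x(P_{(\tau,\lambda)}),\qquad\text{where}\quad
\Psi_x=\sum_{\substack{J=(J_1,\dots,J_\ell)\models K\\ x\in J_1}}(-1)^{\ell-1}m_J\circ\Delta_J .
\]
Theorem~\ref{thm:P} gives a cancellation free expansion of these elements, and with it
\cite[Theorem~7.2]{BBT}.

\begin{theorem}
The element $Q_{(\tau,\lambda)}$ is primitive, and
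\[
Q_{(\tau,\lambda)}=\sum_{\substack{\phi\text{ begins with }x\\ (\phi,\lambda)\ \tau\text{-atomic}}}
(-1)^{k-1}P_{(\phi,\lambda)}.
\]
The $Q_{(\tau,\lambda)}$ with $(\tau,\lambda)$ atomic generate $\scf(U)$ freely.
\end{theorem}

\begin{proof}
We have $x\in J_1$ exactly when $\tau|_{J_1}\cdots\tau|_{J_\ell}$ begins with $x$. So on
$\scf(U^\tau)$, the map $-\Psi_x$ is the sum of the $S_\phi$ over the orders $\phi$ beginning with
$x$. The expansion now follows from Theorem~\ref{thm:P}.

If $(\tau,\lambda)$ is atomic, the expansion is $P_{(\tau,\lambda)}$ plus terms with at least two
atoms. By (F1), $P_{(\phi,\mu)}P_{(\phi',\mu')}=P_{(\phi\phi',\mu\cup\mu')}$. Hence the product of
the $Q$'s over the atoms of any $(\phi,\mu)$ is $P_{(\phi,\mu)}$ plus terms with more atoms. These
products therefore form a basis, which is free generation.

Primitivity follows by the usual argument for Dynkin operators; compare \cite{PR}. Put
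$E_{I,J}=m_{I,J}(\Id\otimes S)\Delta_{I,J}$. Grouping by the first block gives
$\Psi_x=\sum_{I\ni x}E_{I,K-I}$. Let $K=A\sqcup B$ with both parts nonempty. By cocommutativity we
may assume $x\in A$, and $S$ commutes with the coproduct. Compatibility of product and coproduct then
gives
\[
\Delta_{A,B}\Psi_x=\Big(\sum_{x\in I\subseteq A}E_{I,A-I}\ \otimes\
\sum_{I'\subseteq B}E_{I',B-I'}\Big)\Delta_{A,B}.
\]
The second sum is zero by the antipode axiom, since $B\ne\emptyset$.
\end{proof}

\end{document}
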